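# A short proof of the quadratic enumeration of almost simple geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chas, McMullen and Phillips proved that the number of closed geodesics on the triply punctured sphere with combinatorial length $L$ and self-intersection number $L+\delta$ is a quadratic polynomial in $L$ for all $L\ge\delta+4$. We give a short proof, with the same threshold, that needs no surgery, no induction and no computer calculation. It rests on an exact formula for $\delta$.

## 1. Introduction

Give $M=\widehat{\mathbb C}-\{0,1,\infty\}$ its complete hyperbolic metric. Closed geodesics are primitive and, unless stated otherwise, unoriented. For a closed geodesic $\gamma$, let $2L(\gamma)$ be the number of times it crosses the real line. Let $I(\gamma)$ be its self-intersection number, where a multiple point counts once for each pair of branches. The *defect* is $\delta(\gamma)=I(\gamma)-L(\gamma)$. Let $N_\delta(L)$ be the number of closed geodesics with length $L$ and defect $\delta$.

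**Theorem** (Chas–McMullen–Phillips [CMP]). *Every closed geodesic on $M$ has defect at least $-1$. For each $\delta\ge-1$ there is a quadratic polynomial $p_\delta$ such that $N_\delta(L)=p_\delta(L)$ for all $L\ge\delta+4$.*

**The previous proof.** The only earlier proof I know is that of [CMP]. It groups geodesics into families of constant defect, and bounds the length of the shortest member of each family, called a *motif*. The bound is the hard part. Its proof uses:

- three surgery theorems, proved on a pair of pants with long cuffs;
- a quadratic lower bound on $I$ for "thin" motifs, obtained from a quadratic form in nine variables;
- an induction whose base consists of roughly 3500 computed cases.

Without those computations, the method gives a weaker threshold [CMP, §6].

**What is new.** We replace all three ingredients by one identity for the defect (Proposition 2), proved by counting overlapping integer intervals. It shows at once that $\delta\ge-1$ and that $\delta$ is constant in families. It also gives a length bound for every closed geodesic (Proposition 4), which contains the bound for motifs. Finally, it lets us check that $p_\delta$ has degree exactly two.

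**Credit.** Runs, the families and the final binomial count are ideas from [CMP]. We prove what we need about them and use no result of that paper. The left–right coding is classical [Se]. So is the detection of crossings by common segments [BS, CL]; see [R, Si] for its left–right form. Diop and Gaye [DG] organize self-intersections on a pair of pants by pairs of syllables in two generators, which is similar in spirit to our count.

## 2. Codes

Call the cusps $A,B,C$, in any order. The three components of $M\cap\mathbb R$ are the *seams*. There is one seam joining each pair of cusps, and the seams cut $M$ into two ideal triangles. The surface retracts onto the dual graph $\Theta$, which has two vertices and three edges.

A directed edge of $\Theta$ is determined by the cusp on its left and the cusp on its right. A path without backtracking turns left or right at each vertex, going around the cusp on that side. Recording the seams crossed gives the standard bijection between oriented closed geodesics and primitive closed non-backtracking paths that turn in both directions. (Paths turning in only one direction are peripheral.) The path of $\gamma$ has $2L$ turns.

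A *run* is a maximal block of consecutive turns in the same direction. Number the runs in order by $i\in\mathbb Z/2m$, so that the even-numbered runs turn left. Run $i$ consists of $a_i\ge1$ turns around a single cusp $c_i$, and we call $a_i$ its *length*.

The edge between runs $i$ and $i+1$ has $c_i$ on one side and $c_{i+1}$ on the other. During run $i$, the cusp on the side opposite $c_i$ alternates between its two possible values. Hence
$$c_i\ne c_{i+1},\qquad\text{and}\qquad a_i\text{ is even}\iff c_{i-1}=c_{i+1}. \tag{1}$$

A *code* is a sequence $(c_i,a_i)_{i\in\mathbb Z/2m}$ of cusps and positive integers satisfying (1). By the same reasoning, every code describes a closed path. That path is primitive exactly when no nontrivial even shift preserves the code.

Reversing a path reverses the order of its runs and exchanges left and right. Therefore *closed geodesics correspond bijectively to primitive codes modulo the reindexings*
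$$i\mapsto i+2t,\qquad i\mapsto 2t+1-i .$$
The reindexings form a group acting freely on $\mathbb Z/2m$.

Put $b_i=a_i-1\ge0$, so that
$$L=m+\tfrac12\sum_i b_i. \tag{2}$$
For a cusp $X$, let $k_X$ be the number of runs at $X$, and put $r_X=m-k_X$.

To interpret $r_X$, match the runs into the $m$ pairs $\{2t,2t+1\}$, or into the $m$ pairs $\{2t-1,2t\}$. In either matching, exactly $k_C$ pairs involve $C$. So *in either matching, exactly $r_C$ pairs have cusps $\{A,B\}$*, and similarly for $r_A$ and $r_B$. In particular, $r_X\ge0$ and $r_A+r_B+r_C=m$.

## 3. A formula for the defect

Let $\Gamma$ be the deck group of $\mathbb H\to M$. A *crossing* is an unordered pair of lifts of $\gamma$ that cross. An element of $\Gamma$ preserving a crossing fixes its intersection point. So $\Gamma$ acts freely on the crossings, and there are $I$ orbits.

The graph $\Theta$ lifts to a planar trivalent tree, and each lift of $\gamma$ follows a line in this tree. Two distinct such lines, if they meet, share a finite segment with at least one edge. Orient them in the same direction along it. They enter the segment by opposite turns, and they leave it by opposite turns. Two lifts cross exactly when their endpoints are linked, that is, when

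> $(*)$ their lines share a segment, and the line entering it by a left turn leaves it by a right turn.

Call a crossing *long* if both left and right turns occur in the interior of the shared segment, and *short* otherwise. Let $U$ be the number of orbits of long crossings.

**Lemma 1.** *For a reindexing $\sigma$, put $d_h=(-1)^h(a_h-a_{\sigma h})$, reading indices modulo $2m$. Then $2U$ is the number of triples $(\sigma,i,j)$, with integers $0\le i<2m$ and $j>i$, such that*
$$c_h=c_{\sigma h}\ \ (i\le h\le j),\qquad d_h=0\ \ (i<h<j),\qquad d_id_j<0. \tag{3}$$

*Proof.* Take a long crossing and order its two lifts. Orient the first like $\gamma$, and the second parallel to the first. The shared turns lie in runs $i,\dots,j$ of the first line, with $j>i$. They lie in runs $\sigma i,\dots,\sigma j$ of the second line, for a unique reindexing $\sigma$. Corresponding runs have the same cusp, and for $i<h<j$ they have the same length.

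Runs $i$ and $\sigma i$ end together. Exactly one of them begins before the shared turns do, because the lines enter by opposite turns. Hence $d_i\neq0$, and the first line enters by a left turn exactly when $d_i>0$. Likewise $d_j\ne0$, and the first line leaves by a left turn exactly when $d_j>0$. So $(*)$ says that $d_id_j<0$.

Conversely, suppose (3) holds. The passage from run $i$ to run $i+1$ and the passage from run $\sigma i$ to run $\sigma(i+1)$ use the same directed edge of $\Theta$. Lift both passages to one edge of the tree. This gives an ordered pair of lifts, unique up to $\Gamma$, which by $(*)$ is a long crossing with the given triple. ∎

The lemma has two immediate consequences.

- **(U1)** $U$ depends only on the cusp sequence $(c_i)$ and on the signs ($+$, $0$ or $-$) of the differences $a_i-a_j$ with $c_i=c_j$.
- **(U2)** If, for some $\sigma$, the numbers $d_h$ take both positive and negative values on an interval throughout which $c_h=c_{\sigma h}$, then $U\ge1$.

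**Proposition 2.** *Let $S=\sum\min(b_i,b_j)$, summed over unordered pairs of distinct runs at the same cusp. Then*
$$\boxed{\ \delta=S+U+r_Ar_B+r_Br_C+r_Cr_A-m.\ } \tag{4}$$

*Proof.* We count the orbits of short crossings. A crossing is short exactly when all the lifted seams crossed by both lifts have a common ideal endpoint. If there are several shared seams, this endpoint is unique, and we count the crossing there with weight $1$. If there is only one shared seam, we count the crossing with weight $\frac12$ at each of its two endpoints.

*Reduction to intervals.* Fix a cusp $X$ and put a lift of it at $\infty$. Normalize so that the seams ending there are the vertical lines over the integers. The stabilizer of $\infty$ is generated by $z\mapsto z+2$, and the two seams at $X$ correspond to the two parities.

A run of length $a$ at $X$ gives a lift of $\gamma$ that crosses exactly the vertical seams in an integer interval $[u,v]$, with $v-u=a$. This lift and its interval are defined up to translation by $2\mathbb Z$.

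Suppose two lifts share only vertical seams. At each end of the shared segment, exactly one of them continues to the next vertical seam. By $(*)$, they cross exactly when different lifts do so at the two ends. So the crossings counted at $\infty$ are the pairs of lifts whose intervals satisfy, in some order,
$$u<u'\le v<v'.$$
The weight is $\frac12$ if $u'=v$, and $1$ otherwise. We must add these weights modulo translation by $2\mathbb Z$.

*Two runs.* Take distinct runs at $X$ with lengths $a\ge a'$ and intervals $J,J'$. Fix $J$ and translate $J'$. A translate counts exactly when it sticks out past one end of $J$ by an amount $h\in\{1,\dots,a'\}$. The weight is $\frac12$ for $h=a'$ and $1$ otherwise. Whatever the parity of $a'$, the even values of $h$ have total weight $(a'-1)/2$, and the odd values have total weight $a'/2$.

Adding over the two ends, the pair contributes $a'-1$, which is its term in $S$. It contributes an extra $\frac12$ if the lower endpoints of $J$ and $J'$ differ in parity, and an extra $\frac12$ if the upper endpoints do.

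*One run.* A run of length $a$ is also paired with its own translates. The pairs are $\{J,J+h\}$ with $h$ even and $0<h\le a$. They contribute $(a-1)/2$.

*The extra halves.* A left-turning run traverses its interval in increasing order, and a right-turning run in decreasing order. So the seam between runs $2t$ and $2t+1$ is the upper endpoint of both, and the seam between runs $2t-1$ and $2t$ is the lower endpoint of both.

By the last paragraph of §2, the runs at $A$ have $r_C$ upper endpoints on the seam $AB$ and $r_B$ on the seam $AC$. Thus $r_Br_C$ pairs of runs at $A$ have upper endpoints of different parity. The same holds for lower endpoints. The extra halves at $A$ therefore total $r_Br_C$, and similarly at $B$ and $C$.

Altogether,
$$I=U+S+\tfrac12\sum_i b_i+r_Ar_B+r_Br_C+r_Cr_A .$$
Subtracting (2) gives (4). ∎

**Corollary 3.** *Every closed geodesic has $\delta\ge-1$.*

*Proof.* Name the cusps so that $r_A\ge r_B\ge r_C$. If $r_B\ge1$, then (4) gives
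$$\delta+1=S+U+(r_A-1)(r_B-1)+r_C(r_A+r_B-1)\ge0.$$
Otherwise $r_B=r_C=0$, so the runs alternate between $B$ and $C$. By (1), every $b_i\ge1$. Hence $\delta\ge2\binom m2-m=(m-1)^2-1$. ∎

## 4. The length bound

At a cusp $X$, list the numbers $b_i$ in decreasing order as $\beta_1\ge\beta_2\ge\cdots$, and pad the list with zeros. The *gap* at $X$ is $g_X=\beta_1-\beta_2$.

**Proposition 4.** *Every closed geodesic satisfies*
$$L\le\delta+3+\sum_X\lceil g_X/2\rceil .$$

*Proof.* Let $E$ be the right side minus the left side. It is an integer. The cusp $X$ contributes $\sum_j(j-1)\beta_j$ to $S$. So (2) and (4), together with $m=r_A+r_B+r_C$, give
$$E=(r_A-1)(r_B-1)+(r_B-1)(r_C-1)+(r_C-1)(r_A-1)+U+\sum_XF_X, \tag{5}$$
where
$$F_X=\Big(\lceil g_X/2\rceil-g_X/2\Big)+\sum_{j\ge3}\big(j-\tfrac32\big)\beta_j\ \ge\ 0 .$$
If $r_A,r_B,r_C\ge1$, then every term of (5) is nonnegative, and we are done.

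Suppose instead that $r_B=0$. Then every second run is at $B$, and after reindexing these are the even-numbered runs. We have $k_A+k_C=m$, $r_A=k_C$ and $r_C=k_A$. So the three products in (5) sum to $k_Ak_C-2m+3$.

By (1), every run at $A$ or $C$ has $b_i$ odd. For $X=A,C$ this gives
$$F_X\ge\tfrac12k_X(k_X-2)+[k_X=1],$$
where the bracket is $1$ if $k_X=1$ and $0$ otherwise. Indeed, this is trivial for $k_X=0$. For $k_X=1$ the gap is odd, so $F_X=\frac12$. For $k_X\ge2$, use $\sum_{j=3}^k(j-\frac32)=\frac12k(k-2)$. Substituting in (5), we obtain
$$E+\tfrac32\ \ge\ \tfrac12(m-3)^2+[k_A=1]+[k_C=1]+U+F_B .$$

Assume that $E\le-1$. Then the right side is at most $\frac12$. Hence $U=0$, $2\le m\le4$, and neither $k_A$ nor $k_C$ equals $1$. Also $F_B<\frac32$, so at most two runs at $B$ have length greater than $1$.

It follows that either $k_Ak_C=0$ or $k_A=k_C=2$. Up to an even shift and an exchange of $A$ and $C$, the cusp sequence $c_0c_1\cdots$ is therefore
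$$(BA)^m\ \ (m\ge2),\qquad (BABC)^2,\qquad\text{or}\qquad BABABCBC .$$

In the first two cases, a nontrivial even shift $\sigma$ preserves the cusp sequence. Its numbers $d_h$ sum to zero over $\mathbb Z/2m$. They are not all zero, because the code is primitive. So they take both signs.

In the third case, $a_2$ and $a_6$ are even by (1), which forces $a_0=a_4=1$. For $\sigma h=h+2$ we then have $c_h=c_{\sigma h}$ for $0\le h\le2$, and $d_0<0<d_2$.

In each case (U2) gives $U\ge1$, a contradiction. ∎

## 5. Proof of the theorem

The first assertion is Corollary 3. We now prove the second.

**Families.** Call a run *dominant* if it is strictly longer than every other run at its cusp. Say that two codes are in the same *family* if they have the same cusp sequence, the same set of dominant runs, and the same lengths for all other runs. Let $\rho\le3$ be the number of dominant runs.

Within a family, the dominant lengths vary independently. Each ranges over the positive integers that have the parity prescribed by (1) and exceed the other lengths at its cusp. So the family has a unique shortest member, with $L=L_0$ say. Every member is obtained from it by adding $2n_1,\dots,2n_\rho$ to the dominant lengths, for unique integers $n_1,\dots,n_\rho\ge0$. That member has
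$$L=L_0+n_1+\dots+n_\rho. \tag{6}$$

If $\rho=0$, the family is a single code, which we discard if it is not primitive. If $\rho>0$, a reindexing that carries a member to a member fixes each dominant run, so it is the identity. Thus all members are primitive and represent distinct geodesics. Since reindexings permute the families, the closed geodesics are partitioned into families parametrized as in (6).

**The defect is constant in a family.** The numbers $m$ and $r_X$ depend only on the cusp sequence. The sum $S$ is constant because a dominant run never supplies a minimum. The number $U$ is constant by (U1). Now apply (4).

**The shortest member.** In the shortest member, $g_X\le2$ at a cusp with a dominant run, and $g_X=0$ at every other cusp. Proposition 4 therefore gives
$$L_0\le\delta+3+\rho. \tag{7}$$
In particular, only finitely many families have a given defect $\delta$.

**The count.** Fix $\delta$, and let $L\ge\delta+4$. For each family of defect $\delta$, (7) gives $L\ge L_0-\rho+1$.

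A family with $\rho=0$ therefore has no member of length $L$. For a family with $\rho\ge1$, the number of solutions of (6) is
$$\frac{(L-L_0+1)(L-L_0+2)\cdots(L-L_0+\rho-1)}{(\rho-1)!}, \tag{8}$$
where an empty product is $1$. For $L\ge L_0$ this is the usual binomial count. For $L_0-\rho+1\le L<L_0$ there are no solutions, and the product vanishes.

So for all $L\ge\delta+4$, the number $N_\delta(L)$ equals a fixed finite sum $p_\delta(L)$ of polynomials (8), each of degree $\rho-1\le2$.

**The degree is exactly two.** It suffices to exhibit, for each $\delta\ge-1$, a code with defect $\delta$ and $\rho=3$.

| | cusps | lengths | $(r_A,r_B,r_C)$ | $S$ |
|---|---|---|---|---|
| $\delta$ odd | $BABC$ | $(\delta+2,\,2,\,\delta+4,\,2)$ | $(1,0,1)$ | $\delta+1$ |
| $\delta$ even | $ABCABC$ | $(\delta+1,\,1,\,1,\,\delta+3,\,3,\,3)$ | $(1,1,1)$ | $\delta$ |

Reindexings preserve each of the two matchings of §2, and here every $r_X\le1$. So the first condition in (3) forces $\sigma i=i$, and hence $d_i=0$. Thus $U=0$, and (4) shows that the defect is $\delta$. ∎

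## References

[BS] J. S. Birman and C. Series, *An algorithm for simple curves on surfaces*, J. London Math. Soc. (2) **29** (1984), 331–342.

[CL] M. Cohen and M. Lustig, *Paths of geodesics and geometric intersection numbers I*, in Combinatorial Group Theory and Topology, Ann. of Math. Studies **111**, Princeton University Press, 1987.

[CMP] M. Chas, C. T. McMullen and A. Phillips, *Almost simple geodesics on the triply-punctured sphere*, Math. Z. **291** (2019), 1175–1196. Our description of its proof follows the March 2017 version, arXiv:1703.02578.

[DG] E. A. A. Diop and M. Gaye, *Self-intersections on a pair of pants*, arXiv:2108.06796.

[R] J. Rickards, *Computing intersections of closed geodesics on the modular curve*, arXiv:1909.04103.

[Se] C. Series, *The modular surface and continued fractions*, J. London Math. Soc. (2) **31** (1985), 69–80.

[Si] C.-L. Simon, *Linking numbers of modular knots*, arXiv:2211.05957.
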